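\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{open}[theorem]{Open Problem}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\err}{\mathsf{err}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Yes}{\textsc{Yes}}
\newcommand{\No}{\textsc{No}}

\title{Testing Perfect Matchings and Eulerian Orientations on Grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tester has query access to a subgraph of the $n\times n$ grid. It must decide whether the subgraph is a perfect matching (a domino tiling) or differs from every perfect matching on a constant fraction of the edges. Goldreich and Ron asked how many queries this takes, and the best bound we know of is $O(n)$. We show that the answer is $(\log n)^{1+o(1)}$. There is a non-adaptive tester with $O(\log n\,(\log\log n)^3)$ queries, and every adaptive tester needs $\Omega(\log n/(\log\log n)^2)$ queries.

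Both bounds also hold for testing whether an orientation of the $n\times n$ torus is Eulerian. This improves the $\Omega(\log\log n)$ lower bound of Fischer, Lachish, Matsliah, Newman and Yahalom almost exponentially.

The tester estimates the flux through the boundaries of random squares. The lower bound spreads a violation of flow conservation evenly over $\Theta(\log n)$ scales, using a bounded martingale built from near-rotations of $\R^3$.
\end{abstract}

\section{Introduction}

In the \emph{subgraph testing model} of Goldreich and Ron~\cite{GR20}, an algorithm knows a base graph $G=(V,E)$ and may query the bits of a string $x\in\{0,1\}^E$ that describes a subgraph. The input is \emph{$\eps$-far} from a property if it differs from every string with the property in more than $\eps|E|$ places. An \emph{$\eps$-tester} accepts inputs with the property and rejects $\eps$-far inputs, each with probability at least $2/3$. The earlier \emph{orientation model}~\cite{HLNT05} is the same, except that each bit gives the direction of an edge.

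A planar graph of bounded degree falls into small pieces once a few edges are deleted, and this makes many properties easy to test. Exact degree constraints resist this approach, because the pieces cannot be repaired separately. Goldreich and Ron left the following basic case open.

\medskip\noindent\textbf{Problem} (\textsc{Grid Matching Testing}). \emph{Let the base graph be the $n\times n$ grid, with $n$ even. How many queries are needed to test whether the subgraph is a perfect matching?}
\medskip

Checking the degrees of a few random vertices does not work. Consider the brick wall, in which every row is matched horizontally and alternate rows are offset by one. Only $n$ of the $n^2$ vertices are unmatched. Color the grid like a chessboard. Each gap between consecutive columns is crossed by $n/2$ bricks, and all of them have the same color on the left. In a perfect matching the two colors occur equally often on the left. So a quarter of all edges must be changed.

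The general tester of Ben-Eliezer~\cite{BE19} for local properties of arrays solves the problem with $O(n)$ queries for constant $\eps$. We know of no better bound. But the brick wall is easy to reject by sampling the edges in one gap. \emph{Can every input that is far from a perfect matching be exposed by such a coloring argument, and how many samples does it take?}

\subsection{Our Results and Techniques}

\paragraph{A Nearly Logarithmic Tester.}
Our first result shows that it is enough to run the coloring argument on random squares.

\begin{theorem}[Perfect Matchings: Upper Bound]\label{thm:upper}
For every even $n\ge4$ and every $\eps\in(0,1)$, perfect matchings of the $n\times n$ grid have a non-adaptive $\eps$-tester that makes $O\big(\eps^{-8}\log n\cdot\log^3(\eps^{-1}\log n)\big)$ queries.
\end{theorem}

We view the input as a flow that is conserved exactly when the input is a perfect matching. A Fourier calculation shows that if most squares have small net flux, then this flow is close to a circulation. That circulation may violate the edge capacities, so it need not describe even a fractional matching. The main step restores the capacities while keeping conservation exact, at a cost that does not grow with the number of scales.

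\paragraph{A Nearly Matching Lower Bound.}
The logarithm is necessary, even with adaptivity and two-sided error.

\begin{theorem}[Perfect Matchings: Lower Bound]\label{thm:lower}
There is a constant $\eps_0>0$ such that every $\eps_0$-tester for perfect matchings of the $n\times n$ grid makes $\Omega(\log n/(\log\log n)^2)$ queries.
\end{theorem}

The valid inputs in our construction come from a sum of weak random vortices at $\Theta(\log n)$ scales. The far inputs come from reversing one piece of each vortex. No single scale carries much information, and we show that an adaptive tester cannot combine the scales efficiently. For constant $\eps\le\eps_0$, the two theorems answer the question of Goldreich and Ron up to a power of $\log\log n$.

\paragraph{Eulerian Orientations.}
An orientation is \emph{Eulerian} if the in-degree of every vertex equals its out-degree. Fischer, Lachish, Matsliah, Newman and Yahalom~\cite{FLMNY12} gave testers for this property on general graphs, with a sublinear but polynomial number of queries. Using the torus, they proved lower bounds of $\Omega(\sqrt{\log n/\log\log n})$ for non-adaptive testers and $\Omega(\log\log n)$ for adaptive ones. To our knowledge these are the best lower bounds for two-sided error on any family of graphs.

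\begin{theorem}[Eulerian Orientations]\label{thm:euler}
The bounds of Theorems~\ref{thm:upper} and~\ref{thm:lower} also hold for testing whether an orientation of the $n\times n$ torus is Eulerian.
\end{theorem}

\subsection{Further Related Work}

Newman~\cite{New10} surveys testing problems in which a large structure is known in advance. Some global properties, such as $st$-connectivity of an orientation, can be tested with a constant number of queries~\cite{CFLMN07}. Eulerian orientations can also be tested with a constant number of queries on dense graphs and on expanders~\cite{FLMNY12}.

Height functions for domino tilings are due to Thurston~\cite{Thu90}; see~\cite{PST16} for their algorithmic use. Our repair step is a quantitative lattice version of Lipschitz truncation~\cite{AF84}. We need the Lipschitz constant to be almost preserved, and M\"uller~\cite{Mul99} proved a continuous statement of this kind. The sampling schedule of our tester is Levin's work investment strategy (see~\cite{Gol17}).

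As in~\cite{FLMNY12}, our lower bound hides local defects by a random translation. Our bounded martingale is a matrix analogue of the products $\prod_k(1+i\gamma s_k)$ used by Salem and Zygmund~\cite{SZ47}. Its analysis uses an online form of the heavy--light decomposition~\cite{ST83}.

\paragraph{Paper Outline.}
The testers are in \S\ref{sec:upper} and the lower bounds are in \S\ref{sec:lower}. Each section treats matchings and orientations together. Open problems appear in \S\ref{sec:open}, and two routine proofs appear in Appendix~\ref{sec:app}.

\section{Testing with Random Squares}\label{sec:upper}

In this section we prove Theorem~\ref{thm:upper} and the upper bound in Theorem~\ref{thm:euler}. We call these the \emph{grid case} and the \emph{torus case}. An input is \emph{valid} if it has the property, and $\dist(x)$ is the Hamming distance from $x$ to the nearest valid input.

\paragraph{Useful Notation.}
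A \emph{flow} sends a real amount along each edge; reversing the edge negates the amount. The net outflow at $v$ is $\dv f(v)$, and $f$ is a \emph{circulation} if $\dv f=0$. For a function $p$ on the vertices, the flow $\nabla p$ sends $p(v)-p(u)$ from $u$ to $v$. Circulations form the orthogonal complement of these gradients. Hence the Euclidean distance from $f$ to the circulations is
\begin{equation}\label{eq:dual}
D(f)=\max_{\nabla p\ne0}\ \langle f,\nabla p\rangle/\|\nabla p\|_2 .
\end{equation}

In the torus case, the \emph{flow of the input} sends one unit along each edge in its given direction. A circulation $y$ is \emph{feasible} if $|y(e)|\le1$ for all $e$.

In the grid case the vertex set is $\{0,\dots,n-1\}^2$, and a vertex is black if its coordinate sum is even. Give the edges along each side of the grid the weights $c(e)=\frac12,\frac14,\frac12,\dots,\frac12$, in order. Give all other edges the weight $c(e)=\frac14$. The weights at each vertex sum to $1$. The flow of the input sends $x(e)-c(e)$ from the black end of $e$ to the white end. A circulation is feasible if it sends at least $-c(e)$ in this direction on every edge.

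In both cases the flow $f$ of the input satisfies $|f(e)|\le1$, and one query reveals $f(e)$. The input is valid if and only if $f$ is a circulation.

\subsection{High Level Overview}

The analysis has three steps. The first is a standard consequence of integrality and is proved in Appendix~\ref{sec:app}.

\begin{lemma}[Rounding]\label{lem:round}
Let $f$ be the flow of an input $x$. Every feasible circulation $y$ satisfies $\|y\|_\infty\le1$ and $\dist(x)\le\|f-y\|_1$.
\end{lemma}

The second step removes the requirement of feasibility.

\begin{lemma}[Repair]\label{lem:repair}
There is a constant $C_0\ge1$ such that for every input $x$ with flow $f$, and every circulation $g$,
\[
\dist(x)\le C_0\,n^2\Big(\frac{\|f-g\|_1}{n^2}+\frac1n\Big)^{1/4}.
\]
\end{lemma}

The third step relates $D(f)$ to quantities that can be sampled. For a flow on the $N\times N$ torus and $k\le N/2$, let $\Phi_k(v)$ be the average outflow over the $4k$ edges that leave the square $v+\{0,\dots,k-1\}^2$.

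\begin{lemma}[Squares Detect Divergence]\label{lem:squares}
Every flow $f$ on the $N\times N$ torus satisfies $\sum_k\sum_v\Phi_k(v)^2\ge D(f)^2/\pi^4$, where $k$ ranges over the powers of two in $[1,N/2]$.
\end{lemma}

\subsection{Repairing an Almost-Conserved Flow}

We write $g$ as the differences of a height function. We keep the heights, slightly shrunk, at places where $g$ is close to $f$ at every scale. We then fill in the other heights by shortest paths.

\begin{proof}[Proof of Lemma~\ref{lem:repair}]
Define $\eta$ by $\eta^4=\|f-g\|_1/n^2+1/n$. We may assume $\eta\le1/200$, since otherwise the lemma is trivial for large $C_0$. Extend $f$ and $g$ to the infinite lattice $\Z^2$, by zero in the grid case and periodically in the torus case.

A \emph{step} $(u,v)$ moves from a face $u$ of the lattice to an adjacent face $v$, crossing an edge $e$. For a flow $y$, let $y(u,v)$ be the amount sent along $e$ from the left of the step to its right. Since $g$ is a circulation, there is a function $h$ on the faces with $h(v)-h(u)=g(u,v)$ for all steps. In the grid case $h$ is constant on the faces outside the grid, and we take this constant to be $0$.

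In the torus case every step is \emph{allowed} and has length $\kappa:=1$. In the grid case a step is allowed if the white end of $e$ is on its left. Its length is $c(e)$ for a grid edge and $\frac14$ otherwise, and we put $\kappa:=\frac14$. A circulation $y$ is feasible exactly when $y(u,v)$ is at most the length of $(u,v)$ for all allowed steps. The allowed steps are invariant under translation by $2\Z^2$. They also form a strongly connected digraph, since they contain a directed $4$-cycle around each vertex.

Let $\err(e)=|f(e)-g(e)|$, and add $1$ to it if $e$ lies on the boundary cycle of the grid. The total error, counted over one period in the torus case, is at most $4\eta^4n^2$. A step $(u,v)$ across $e$ satisfies
\begin{equation}\label{eq:step}
|h(v)-h(u)|\le1+\err(e),\qquad\text{and}\qquad h(v)-h(u)\le\kappa+\err(e)\ \text{ if it is allowed.}
\end{equation}

We measure distances in the $\ell_\infty$ norm, between centers of faces and midpoints of edges. A face is \emph{good} if, for every integer $r\ge1$, the edges within distance $r$ of it have total error at most $\eta^3r^2$. An \emph{anchor} is a face that is good or, in the grid case, lies outside the grid.

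\begin{claim}\label{cl:few}
All but $O(\eta n^2)$ faces of the grid or torus are good.
\end{claim}
\begin{proof}
Each face that is not good is the center of a square of some radius $r$ with error above $\eta^3r^2$. In the torus case $r<n/4$, because a larger square has error at most $(6r/n)^2\cdot4\eta^4n^2\le\eta^3r^2$. So these squares embed in the torus. Select disjoint squares greedily, largest first. After their radii are tripled, the selected squares cover all faces that are not good. The number of such faces is therefore at most $\sum49r^2\le49\cdot4\eta^4n^2/\eta^3$.
\end{proof}

\begin{claim}\label{cl:walk}
If a walk of $k\ge1$ allowed steps leads from an anchor $u$ to an anchor $v$, then $h(v)-h(u)\le(\kappa+116\eta)k$.
\end{claim}
\begin{proof}
If both ends lie outside the grid, the difference is $0$. So let $z\in\{u,v\}$ be good. For a power of two $s$, let $h_s(a)$ be the average of $h(a+2t)$ over $t\in\{0,\dots,s-1\}^2$. Define $\err_s(e)$ in the same way. Then \eqref{eq:step} also holds for $h_s$ and $\err_s$.

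Let $\rho$ be the largest power of two that is at most $\max(1,\eta k)$. Thus $\eta k/2\le\rho\le k$. For an edge $e$ within distance $3k$ of $z$, all translates in the average $\err_\rho(e)$ are within distance $5k$ of $z$. Since $z$ is good,
\begin{equation}\label{eq:avg}
\err_\rho(e)\le\eta^3(5k)^2/\rho^2\le100\eta .
\end{equation}
Summing along the walk gives $h_\rho(v)-h_\rho(u)\le(\kappa+100\eta)k$. If $\rho=1$ we are done. Otherwise $\rho\le\eta k$, and it suffices to show $|h_\rho(a)-h(a)|\le8\rho$ for each $a\in\{u,v\}$.

Suppose $a$ is good. The value $h_{2s}(a)$ is the average of $h_s$ over the four faces $a+2st$ with $t\in\{0,1\}^2$. Each is reached from $a$ in at most $4s$ steps, across edges with $\err_s\le\eta^3(4s)^2/s^2\le1$. So $|h_{2s}(a)-h_s(a)|\le8s$, and we sum over $s=1,2,4,\dots,\rho/2$.

Suppose $a$ lies outside the grid, so that $h(a)=0$. Taking $2\rho$ steps in a coordinate direction away from the grid leads to a face where $h_\rho=0$. Inequality~\eqref{eq:avg} applies to these steps, so $|h_\rho(a)|\le4\rho$.
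\end{proof}

Let $d(u,v)$ be the length of a shortest walk of allowed steps from $u$ to $v$, and let $\theta=\kappa/(\kappa+116\eta)$. Every step has length at least $\kappa$. So Claim~\ref{cl:walk} gives $\theta h(v)-\theta h(u)\le d(u,v)$ for all anchors $u,v$. Consider the McShane extension~\cite{McS34}
\[
\tilde h(v)=\inf_{\text{anchors }u}\big(\theta h(u)+d(u,v)\big).
\]
It is finite, since it is at least $\theta h(u_0)-d(v,u_0)$ for any anchor $u_0$. It equals $\theta h$ on the anchors, and along an allowed step it rises by at most the length of the step. Its differences therefore define a circulation $y$ that obeys all the feasibility constraints. In the grid case $\tilde h$ vanishes outside the grid, so $y$ uses only grid edges. In the torus case the anchors are periodic, and translation by a period adds a constant to $h$. So $y$ is periodic.

On an edge between two anchors we have $y=\theta g$, and hence $|y-f|\le|g-f|+(1-\theta)$. By Claim~\ref{cl:few} there are $O(\eta n^2)$ other edges, and on them $|y-f|\le2$. Thus $\|f-y\|_1=O(\eta n^2)$, and Lemma~\ref{lem:round} completes the proof.
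\end{proof}

\subsection{Detecting Divergence on Squares}

\begin{proof}[Proof of Lemma~\ref{lem:squares}]
Let $b=\dv f$, and let $\hat b$ be its unitary Fourier transform, with frequencies $\omega\in(-\pi,\pi]^2$. We have $\hat b(0)=0$. The Laplacian of the torus has eigenvalues $\lambda(\omega)=4\sin^2(\omega_1/2)+4\sin^2(\omega_2/2)$, so \eqref{eq:dual} gives
\[
D(f)^2=\sum_{\omega\ne0}|\hat b(\omega)|^2/\lambda(\omega).
\]
The quantity $4k\,\Phi_k(v)$ is the sum of $b$ over the square at $v$. By Parseval's identity,
\[
\sum_v\Phi_k(v)^2=\sum_\omega|\hat b(\omega)|^2\,W_k(\omega),
\qquad
W_k(\omega)=\frac1{16k^2}\prod_{j=1}^2\Big|\sum_{a=0}^{k-1}e^{ia\omega_j}\Big|^2 .
\]
Fix $\omega\ne0$ and let $t=\|\omega\|_\infty\in[2\pi/N,\pi]$. Choose the power of two $k$ with $\pi/(2t)<k\le\pi/t$, which lies in $[1,N/2]$. Each geometric sum then has modulus at least $2k/\pi$. Since $\lambda(\omega)\ge4t^2/\pi^2$, we get $W_k(\omega)\ge k^2/\pi^4\ge1/(\pi^4\lambda(\omega))$. Summing over $\omega$ proves the lemma.
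\end{proof}

\subsection{Putting Everything Together}

In the torus case let $N=n$. In the grid case let $N=2n$, place the grid in the $N\times N$ torus, and extend $f$ by zero. Set
\[
\delta=\frac12\Big(\frac\eps{C_0}\Big)^4,\qquad
\mu=\frac{\delta^2}{32\pi^4\log_2N},\qquad
J=\lceil\log_4(2/\mu)\rceil .
\]
If $n<1/\delta$, we read the whole input with $O(\eps^{-8})$ queries. Otherwise we run Algorithm~\ref{alg:test}.

\begin{algorithm}[h]
\caption{\textsc{Square-Test}}\label{alg:test}
\textbf{Input:} Query access to the flow $f$ on the $N\times N$ torus.\\
\textbf{Output:} Accept or reject.
\begin{algorithmic}[1]
\For{$j=1,\dots,J$}
\For{$\lceil24J\,4^{-j}/\mu\rceil$ independent trials}
\State Choose a vertex $v$ and a power of two $k\in[1,N/2]$ uniformly at random.
\State Estimate $\Phi_k(v)$ from $\lceil24\cdot4^j\ln(1/\mu)\rceil$ independent random edges leaving the square.
\State Reject if the estimate exceeds $2^{-j-1}$ in absolute value.
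\EndFor
\EndFor
\State Accept.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:upper} and the upper bound in Theorem~\ref{thm:euler}]
The queries are non-adaptive. There are $O(J^3/\mu)$ of them, which is the claimed bound. By Hoeffding's inequality, an estimate in round $j$ errs by $2^{-j-1}$ or more with probability at most $2\mu^3$. There are at most $9J/\mu$ trials, so with probability at least $0.9$ no estimate errs by this much. A valid input has $\Phi_k(v)=0$ for all $k$ and $v$, and is then accepted.

Now let $x$ be $\eps$-far, so that $\dist(x)>\eps n^2$. By Lemma~\ref{lem:repair}, every circulation $g$ has $\|f-g\|_1\ge\delta n^2$. By Cauchy--Schwarz, $D(f)^2\ge\delta^2n^2/2$ in the base graph. In the grid case, reflection extends any $p$ to the $2n\times2n$ torus and multiplies $\|\nabla p\|_2^2$ by four. So by \eqref{eq:dual}, in both cases $D(f)^2\ge\delta^2N^2/32$ on the $N\times N$ torus. Lemma~\ref{lem:squares} shows that $\Phi=\Phi_k(v)$ satisfies $\E\Phi^2\ge\mu$ for a random square. Since $|\Phi|\le1$,
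\[
\Phi^2\le4^{-J}+\sum_{j=1}^J4^{1-j}\,\mathbf 1\big[|\Phi|>2^{-j}\big].
\]
Hence some $j$ has $\Pr[|\Phi|>2^{-j}]\ge4^j\mu/(8J)$. Round $j$ finds such a square with probability at least $1-e^{-3}$. The tester therefore rejects with probability at least $0.9-e^{-3}>2/3$.
\end{proof}

\section{Lower Bounds for Adaptive Testers}\label{sec:lower}

We now prove Theorem~\ref{thm:lower} and the lower bound in Theorem~\ref{thm:euler}. Let $m=n$ in the torus case and $m=\lfloor n/12\rfloor$ in the grid case. We assume that $m$ is large, and set
\[
L=\lfloor\tfrac12\log_4m\rfloor,\qquad \ell=m/4^L\ge\sqrt m,\qquad\gamma=1/\sqrt{2L}.
\]

\subsection{High Level Overview}

We build two random vector fields on $[0,m]^2$, called \Yes{} and \No. Each is a sum of $L$ layers of amplitude $O(\gamma)$. The \Yes{} field has no divergence. Each layer of the \No{} field contributes $\Theta(\gamma^2)$ to its correlation with a gradient, so the layers together contribute a constant. We turn a field into an input by tossing coins whose biases are the values of the field. One query then reveals at most four tosses.

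\paragraph{Keeping the Field Bounded.}
Biases must be bounded everywhere, but a sum of $L$ independent layers can reach order $\sqrt L$. Stopping the sum at a threshold would let one layer change the final value by a constant. We instead scale each layer by an auxiliary coordinate, which is updated so that the whole state moves by a near-rotation.

\paragraph{Handling Adaptivity.}
The two fields differ only in whether certain pairs of signs agree. To couple them we may flip either sign of each pair, and we flip the one that affects fewer tosses. Each toss then sees only $O(\log L)$ flips. This choice depends on the whole transcript, so most of the work lies in bounding the bias that it introduces.

\subsection{Two Random Fields}

The lines $\xi_1\in\Z$, $\xi_2\in\Z$ and $\xi_1+\xi_2\in\Z$ cut the triangle $\Delta=\{\xi\in\R^2_{\ge0}:\xi_1+\xi_2\le4\}$ into triangles $\Delta_1,\dots,\Delta_{16}$. Let $\Delta_1$ be the one with corners $(1,1)$, $(2,1)$ and $(1,2)$. Let $\varphi$ be the continuous function that is affine on each $\Delta_i$, equals $1$ at $(1,1)$, and equals $0$ at all other lattice points. Define $\psi$ in the same way with $(2,1)$ in place of $(1,1)$. Both functions vanish on the boundary of $\Delta$.

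Write $\nabla^\perp=(\partial_2,-\partial_1)$. Let $v_i$ and $u_i$ be the values of $\nabla^\perp\varphi$ and $\nabla\psi$ on $\Delta_i$. These vectors have length at most $\sqrt2$. Integration by parts gives $\sum_i\langle v_i,u_i\rangle=0$. Since $v_1=(-1,1)$ and $u_1=(1,0)$, it follows that
\begin{equation}\label{eq:two}
-\langle v_1,u_1\rangle+\sum_{i=2}^{16}\langle v_i,u_i\rangle=2 .
\end{equation}

Cut $[0,m]^2$ along its anti-diagonal into two \emph{root} triangles, and subdivide them recursively. Every triangle $T$ is the image of $\Delta$ under a map $\xi\mapsto z_T+\rho_T\xi$, where the scalar $\rho_T$ may be negative. Its $i$th \emph{child} is the image of $\Delta_i$. We stop at depth $L$, where the \emph{leaves} have legs of length $\ell$. For an internal node $T$, put $\varphi_T(z_T+\rho_T\xi)=\rho_T\varphi(\xi)$ on $T$ and $\varphi_T=0$ elsewhere. Define $\psi_T$ likewise. On the $i$th child of $T$ we have $\nabla^\perp\varphi_T=v_i$ and $\nabla\psi_T=u_i$.

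Each internal node has two \emph{sides}. One consists of its first child and the other of the remaining fifteen. A \emph{configuration} $\sigma$ gives a sign to every side. It defines a state $(r_T,F_T)\in\R\times\R^2$ at every node. The roots have state $(\frac14,0)$. If $T'$ is the $i$th child of $T$ and its side has sign $s$, then
\begin{equation}\label{eq:state}
r_{T'}=r_T-\gamma s\langle v_i,F_T\rangle,\qquad F_{T'}=F_T+\gamma s\,r_T\,v_i .
\end{equation}
The \emph{field} $F$ takes the value $F_T$ on each leaf $T$.

Choose independent uniform signs $s_T$ for the internal nodes. In the \Yes{} distribution both sides of $T$ get the sign $s_T$. In the \No{} distribution the first child gets $-s_T$ and the other side gets $s_T$.

We write $\sigma^S$ for $\sigma$ with the sign of the side $S$ flipped, and we use the same notation for sets of sides.

\begin{lemma}[Smoothness]\label{lem:smooth}
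For every leaf $T$, every configuration $\sigma$, and all distinct sides $S,S'$ above $T$,
\begin{gather*}
|F_T(\sigma)|\le\sqrt e/4<1/2,\qquad|F_T(\sigma)-F_T(\sigma^S)|\le2\gamma,\\
|F_T(\sigma)-F_T(\sigma^S)-F_T(\sigma^{S'})+F_T(\sigma^{\{S,S'\}})|\le4\gamma^2 .
\end{gather*}
\end{lemma}
\begin{proof}
The update \eqref{eq:state} multiplies the state by $I+\gamma sK_i$, where $K_i$ is skew-symmetric and has norm $|v_i|\le\sqrt2$. This factor has norm at most $\sqrt{1+2\gamma^2}=\sqrt{1+1/L}$. So the norms of up to $L$ factors multiply to at most $\sqrt e$. Taking a difference in one sign replaces one factor by $\pm2\gamma K_i$. The three quantities are thus at most $\sqrt e/4$ times $1$, $2\sqrt2\gamma$ and $8\gamma^2$, respectively.
\end{proof}

\subsection{Few Tosses Cannot Separate the Fields}

In a \emph{toss}, an algorithm names a leaf $T$ and a coordinate $j\in\{1,2\}$. It receives a fresh $\pm1$ variable whose mean is the coordinate $F_{T,j}$ of $F_T$.

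\begin{lemma}\label{lem:kl}
Consider a deterministic adaptive algorithm that makes $q$ tosses, where $2\le q\le L$. The distributions of its transcript under \Yes{} and \No{} have total variation distance $O(\sqrt{q/L}\,\log L)$.
\end{lemma}

\begin{proof}
By Pinsker's inequality, it suffices to show that their Kullback--Leibler divergence $\mathrm{KL}$ is $O(\gamma^2q\log^2L)$.

The \emph{count} of a side is the number of tosses made so far at leaves below it. When the first toss is made below a node, we call the side containing that toss \emph{heavy} and the other side \emph{light}. Whenever a later toss makes the light count more than twice the heavy count, the two sides \emph{swap} roles. Let $\mathcal L_t$ be the set of light sides after toss $t$ and its swaps. At that point the total count of a node is at least $3/2$ times its light count. So every leaf lies below at most $B:=1+\log_{3/2}q$ sides of $\mathcal L_t$, where the $1$ allows for a side of count zero.

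Let $a_t$ be the outcome of toss $t$, made at $(T_t,j_t)$, and put $G_t(\sigma)=\ln(1+a_tF_{T_t,j_t}(\sigma))$. Given $\sigma$, a transcript has probability $2^{-q}\exp\sum_tG_t(\sigma)$. Fix a transcript. The set $\mathcal L_q$ is then fixed, and it contains one side of every node that this probability depends on. On those nodes, flipping $\mathcal L_q$ turns the \Yes{} distribution into the \No{} distribution. Applying the log-sum inequality to each transcript gives
\[
\mathrm{KL}\le\E\sum_{t=1}^q\big(G_t(\sigma)-G_t(\sigma^{\mathcal L_q})\big).
\]
Here and below, $\sigma$ and the transcript are drawn from the \Yes{} experiment.

By Lemma~\ref{lem:smooth}, the first differences of $G_t$ are $O(\gamma)$ and its mixed second differences are $O(\gamma^2)$. At most $B$ of the flips affect $G_t$. Performing them one at a time shows that their joint effect is the sum of their separate effects, up to $O(B^2\gamma^2)$. Therefore
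\begin{equation}\label{eq:kl}
\mathrm{KL}\le\E Y_q+O(\gamma^2qB^2),
\end{equation}
where
\[
X_S(t)=\sum_{t'\le t}\big(G_{t'}(\sigma)-G_{t'}(\sigma^S)\big),\qquad Y_t=\sum_{S\in\mathcal L_t}X_S(t).
\]

The increment $Y_t-Y_{t-1}$ has two kinds of terms. First, each $S\in\mathcal L_{t-1}$ above $T_t$ contributes $G_t(\sigma)-G_t(\sigma^S)$. Given $\sigma$ and the earlier outcomes, the mean of this term is the divergence between two coins whose biases lie in $[-\frac12,\frac12]$ and differ by at most $2\gamma$. That divergence is $O(\gamma^2)$, so these terms add $O(\gamma^2qB)$ to $\E Y_q$. Second, a swap in which $S'$ replaces $S$ as the light side contributes $X_{S'}(t)-X_S(t)$. A newly visited node contributes nothing. The next claim shows that the swap terms are of second order on average.

\begin{claim}\label{cl:swap}
Let $S,S'$ be the sides of a node $T$. Let $A$ be the event that toss $t$ causes a swap at $T$ that makes $S'$ light. Then
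\[
\E\big[\mathbf 1_A\,(X_{S'}(t)-X_S(t))\big]\le\tfrac12\,\E\big[\mathbf 1_A\,(X_S(t)^2+X_{S'}(t)^2)\big].
\]
\end{claim}
\begin{proof}
Condition on the first $t$ outcomes and on all signs except $s_T$. This determines whether $A$ occurs. No toss lies below both sides of $T$. Hence changing $s_T$ negates both $X_S=X_S(t)$ and $X_{S'}=X_{S'}(t)$, and the log-likelihood ratio of $s_T$ against $-s_T$ is $X_S+X_{S'}$. The conditional mean of $X_{S'}-X_S$ is therefore
\[
(X_{S'}-X_S)\tanh\frac{X_S+X_{S'}}2\le\frac{|X_{S'}^2-X_S^2|}2 .
\]
Neither side of this inequality depends on $s_T$, and the claim follows.
\end{proof}

\begin{claim}\label{cl:azuma}
With probability at least $1-L^{-4}$, the following holds for all $S$ and $t$. If $S$ has count $k$ at time $t$, then $X_S(t)^2=O(\gamma^2k\log L)$.
\end{claim}
\begin{proof}
Condition on $\sigma$. Name each side that is ever used by its depth and by the time of its first toss. There are at most $qL$ names, and the side with a given name is known before the outcome of its first toss. Each toss below the side changes $X_S$ by $O(\gamma)$, with conditional mean $O(\gamma^2)$. Apply Azuma's inequality to the first $k$ of these changes, padded with zeros if there are fewer. Except with probability $L^{-7}$, their sum has absolute value $O(\gamma\sqrt{k\log L}+\gamma^2k)$. The first term dominates because $k\le L$. Now take a union bound over the at most $L^3$ choices of a name and $k$.
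\end{proof}

At a swap the two counts are $k$ and $2k+1$ for some $k\ge1$. At a fixed node, $k$ at least doubles from one swap to the next, and it never exceeds the smaller of the two final counts. The smaller final counts sum to at most $q\log_2q$ over all nodes, because each toss lies on the smaller side of at most $\log_2q$ nodes. So on the event of Claim~\ref{cl:azuma}, the sum of $X_S^2+X_{S'}^2$ over all swaps is $O(\gamma^2q\log^2L)$. Off that event there are at most $qL$ swaps, each contributing $O(\gamma^2q^2)$, which adds $O(\gamma^2)$ to the expectation. Claim~\ref{cl:swap} now gives $\E Y_q=O(\gamma^2q\log^2L)$, and \eqref{eq:kl} proves the lemma.
\end{proof}

\subsection{From Fields to Orientations}

Place the vertices of the $m\times m$ torus at the points $(i+\frac12,j+\frac12)$ of $[0,m]^2$, so that its faces correspond to integer points. Call the outermost vertices the \emph{ring}, and call the edges that cross the boundary of the square \emph{wrapping}. Assign each edge to a leaf that contains its midpoint. An edge is \emph{inner} if its midpoint has distance more than $2$ from the boundary of that leaf. Each leaf has $\ell^2/2-O(\ell)$ inner edges of each direction, and only $O(m^2/\ell)$ edges are not inner.

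For each leaf $T$ and all integers $i,j$, let $\alpha_{T,j}$ and $\beta_{T,i}$ be independent tosses with means $F_{T,1}$ and $F_{T,2}$. We define an orientation $w$ and identify it with its flow. A horizontal edge of $T$ with midpoint $(i,j+\frac12)$ carries $\alpha_{T,j}$ to the right. A vertical edge of $T$ with midpoint $(i+\frac12,j)$ carries $\beta_{T,i}$ upward. Thus each row and each column of a leaf is oriented as a whole.

\begin{lemma}\label{lem:yes}
Under \Yes, there is a random circulation $g$ that vanishes on the wrapping edges and satisfies $\E\|w-g\|_1=O(m^{7/4})$.
\end{lemma}
\begin{proof}
By \eqref{eq:state} we have $F=\nabla^\perp H$, where $H=\gamma\sum_Ts_Tr_T\varphi_T$ and the sum is over internal nodes. The function $H$ is $\frac12$-Lipschitz and vanishes on the boundary of the square. Put $h=0$ at the integer points of that boundary. For any other integer point $(i,j)$, choose a leaf $T$ that contains it. Let $(i_T,j_T)$ be the lower left corner of the bounding box of $T$, rounded down, and put
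\[
h(i,j)=H(i,j)+\sum_{j_T\le j'<j}(\alpha_{T,j'}-F_{T,1})-\sum_{i_T\le i'<i}(\beta_{T,i'}-F_{T,2}).
\]
Let $g$ carry $h(i,j+1)-h(i,j)$ to the right at $(i,j+\frac12)$, and $h(i,j)-h(i+1,j)$ upward at $(i+\frac12,j)$. This is a circulation that vanishes on the wrapping edges and equals $w$ on the inner edges.

Given the field, each sum above has $O(\ell)$ independent bounded terms of mean zero. So $\E|h-H|=O(\sqrt\ell)$ at every integer point, and $\E|w(e)-g(e)|=O(\sqrt\ell)$ on every edge. Summing over the edges that are not inner gives $O(m^2/\sqrt\ell)=O(m^{7/4})$.
\end{proof}

Let $Z$ be the minimum of $\|w-g\|_2$ over all flows $g$ that are conserved at every vertex off the ring.

\begin{lemma}\label{lem:no}
There is a constant $c_0\in(0,1)$ such that, under \No, we have $Z^2\ge c_0m^2$ with probability at least $c_0$.
\end{lemma}
\begin{proof}
We correlate the field with the gradient of $p=\gamma\sum_Ts_T\psi_T$. Fix a point inside a leaf. Suppose the path to that leaf takes child $i_k$ at the node $T_k$, for $k=0,\dots,L-1$. Put $\chi_1=-1$ and $\chi_i=1$ for $i\ge2$. At this point,
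\[
F=\gamma\sum_ks_{T_k}r_{T_k}\chi_{i_k}v_{i_k},\qquad\nabla p=\gamma\sum_ks_{T_k}u_{i_k}.
\]
The value $r_{T_k}$ depends only on the signs of earlier nodes, and its mean is $\frac14$ by \eqref{eq:state}. All cross terms therefore have mean zero, so
\[
\E\langle F,\nabla p\rangle=\frac{\gamma^2}4\sum_k\chi_{i_k}\langle v_{i_k},u_{i_k}\rangle,
\qquad\E|\nabla p|^2\le2\gamma^2L=1 .
\]
For a uniform point of the square, each $i_k$ is uniform. By \eqref{eq:two}, the first expression averages to $\frac{\gamma^2L}4\cdot\frac2{16}=\frac1{64}$.

Let $\bar p$ equal $0$ on the ring and $p$ at all other vertices. On an inner edge, $\nabla\bar p$ is the corresponding partial derivative of $p$. On every other edge it is $O(\sqrt L)$, because $p$ is $\sqrt L$-Lipschitz and vanishes on the boundary of the square. Since $L=o(\ell)$,
\[
\E\langle w,\nabla\bar p\rangle=(\tfrac1{64}+o(1))m^2,\qquad\E\|\nabla\bar p\|_2^2\le(1+o(1))m^2 .
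\]
A flow that is conserved off the ring is orthogonal to $\nabla\bar p$. Hence $\langle w,\nabla\bar p\rangle\le Z\|\nabla\bar p\|_2$, and Cauchy--Schwarz gives $\E Z^2\ge m^2/10^4$. Taking $g=0$ shows that $Z^2\le2m^2$ always. The lemma follows with $c_0=1/(4\cdot10^4)$.
\end{proof}

\subsection{From Orientations to Matchings}

We encode $w$ as a subgraph $x(w)$ of the $6m\times6m$ grid. Each vertex of the torus becomes a $6\times6$ \emph{cell}, with rows and columns numbered $0,\dots,5$. A non-wrapping edge $e$ corresponds to the six grid edges between two adjacent cells. The \emph{flux} of a subgraph across $e$ is the number of its edges among these six, counted with signs. An edge counts $+1$ if its black end is in the left or lower cell, and $-1$ otherwise.

If $w$ directs $e$ to the right or upward, we put the edge numbered $3$ into $x(w)$. Otherwise we put in the edge numbered $2$. The flux of $x(w)$ across $e$ is then $w(e)$.

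A cell is \emph{regular} if it is off the ring, its two horizontal edges point the same way, and its two vertical edges point the same way. In a regular cell, the vertices covered so far are $(0,b)$, $(5,b)$, $(a,0)$ and $(a,5)$ for some $a,b\in\{2,3\}$. The other $32$ vertices have a perfect matching (see Appendix~\ref{sec:app}), and we add a fixed one to $x(w)$. We add no edges inside the other cells. A cell whose four edges are inner is regular, so only $O(m^2/\ell)$ cells are not regular. Each bit of $x(w)$ depends on at most four edges of $w$.

To \emph{pad} $x(w)$, we place it in the $n\times n$ grid at an offset in $2\Z^2$. We cover the remaining vertices by edges of the form $\{(2i,j),(2i+1,j)\}$.

\begin{lemma}\label{lem:match}
Under \Yes, we have $\E\,\dist(w)=O(m^{2-1/16})$ on the torus and $\E\,\dist(x(w))=O(m^{2-1/16})$ on the $6m\times6m$ grid. For every orientation $w$, both $w$ and every padding of $x(w)$ have distance at least $Z^2/16$ from the valid inputs.
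\end{lemma}
\begin{proof}
The bound on $\E\,\dist(w)$ follows from Lemmas~\ref{lem:repair} and~\ref{lem:yes} by Jensen's inequality.

Let $f$ be the flow of $x(w)$. Its divergence at a vertex is $\deg-1$ for a black vertex and $1-\deg$ for a white one, where $\deg$ is the degree in $x(w)$. A cell has equally many vertices of each color. So the total divergence of $f$ on a cell is the net outflow of $w$ along the non-wrapping edges at that cell.

Take $g$ from Lemma~\ref{lem:yes}. For each non-wrapping $e$, send $w(e)-g(e)$ along the straight path of length six between the lower left corners of its two cells. Call the resulting flow $f'$. The divergence of $f-f'$ vanishes at every vertex of a regular cell. In any other cell it is $O(1)$ at each vertex and sums to zero, so a flow of norm $O(1)$ inside the cell cancels it. Thus $f$ is within $\ell_1$ distance $6\|w-g\|_1+O(m^2/\ell)$ of a circulation. Lemma~\ref{lem:repair} and Jensen's inequality give the bound on $\E\,\dist(x(w))$.

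For the last statement, an Eulerian orientation $g$ differs from $w$ on $\|w-g\|_2^2/4\ge Z^2/4$ edges. Now let $M$ be a perfect matching of the $n\times n$ grid. Let $g(e)$ be the flux of $M$ across $e$ for non-wrapping $e$, and let $g=w$ on the wrapping edges. The color balance of each cell shows that $g$ is conserved off the ring. Since $|w(e)-g(e)|\le4$, at least $Z^2/16$ edges have $g(e)\ne w(e)$. For each of them, $M$ and the padded input differ on one of the six corresponding grid edges.
\end{proof}

\subsection{Putting Everything Together}

\begin{proof}[Proof of Theorem~\ref{thm:lower} and the lower bound in Theorem~\ref{thm:euler}]
In the torus case, let the input $x$ be a uniformly random translate of $w$. In the grid case, let $x$ be the padding of $x(w)$ at a uniformly random offset in $2\Z^2\cap[0,n/2]^2$. In both cases there are $\Omega(m^2)$ possible translations, and the choice is independent of $w$. By Lemmas~\ref{lem:no} and~\ref{lem:match}, there is a constant $\eps_0>0$ such that under \No{} the input is $\eps_0$-far with probability at least $c_0$.

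Take any $\eps_0$-tester, and repeat it a constant number of times to reduce its error to $c_0/10$. Suppose it now makes $q\le c_1L/\log^2L$ queries, for a small constant $c_1$. Under \No{} it rejects with probability at least $0.9c_0$.

Under \Yes, replace $w$ or $x(w)$ by a nearest valid input \emph{before} translating and padding. Call the result $x^*$, which is valid. By Lemma~\ref{lem:match} and the random translation, $x$ and $x^*$ differ on any fixed edge with probability $O(m^{-1/16})$. Once its random bits are fixed, the tester is a decision tree that mentions at most $2^q=m^{o(1)}$ edges. So it behaves identically on $x$ and $x^*$ with probability $1-o(1)$. Hence under \Yes{} it rejects $x$ with probability at most $c_0/10+o(1)$.

Now fix the translation and the random bits of the tester. Its queries can be answered with at most $4q$ tosses, by drawing each $\alpha_{T,j}$ or $\beta_{T,i}$ when it is first needed. By Lemma~\ref{lem:kl}, the two rejection probabilities differ by $O(\sqrt{c_1})$. This is a contradiction when $c_1$ is small. Since $L=\Theta(\log n)$, both lower bounds follow.
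\end{proof}

\section{Conclusions and Open Problems}\label{sec:open}

For small constant $\eps$, testing perfect matchings of the grid and testing Eulerian orientations of the torus both take $(\log n)^{1+o(1)}$ queries. Adaptivity saves at most a power of $\log\log n$. Our bounds differ by a factor of $O((\log\log n)^5)$, and we have not tried to optimize the dependence on $\eps$.

\begin{open}
What is the exact order of the query complexity, as a function of $n$ and $\eps$?
\end{open}

Lemma~\ref{lem:repair} uses planarity to obtain a height function, and it uses translation invariance to average over walks. A general base graph offers neither.

\begin{open}
Can perfect matchings be tested with polylogarithmically many queries in every planar base graph of bounded degree? Can Eulerian orientations be tested with polylogarithmically many queries in every graph?
\end{open}

\appendix
\section{Missing Details of Sections~\ref{sec:upper} and~\ref{sec:lower}}\label{sec:app}

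\begin{proof}[Proof of Lemma~\ref{lem:round}]
In the grid case, measure $y$ from black to white. Then $c+y$ is nonnegative and sums to $1$ at every vertex, so $\|y\|_\infty\le1$. The grid is bipartite, so $c+y$ is the mean of a random perfect matching $M$. Since $x(e)\in\{0,1\}$, the expected Hamming distance between $x$ and $M$ is $\|x-(c+y)\|_1=\|f-y\|_1$.

In the torus case, measure flows to the right and upward. The all-ones flow is a circulation, so $(1+y)/2$ is a circulation with values in $[0,1]$. By total unimodularity it is the mean of a random $\{0,1\}$-valued circulation. Hence $y$ is the mean of a random Eulerian orientation, whose expected Hamming distance from $x$ is $\|f-y\|_1/2$.
\end{proof}

\begin{claim}
For $a,b\in\{2,3\}$, the grid on $\{0,\dots,5\}^2$ has a perfect matching after the vertices $(0,b)$, $(5,b)$, $(a,0)$ and $(a,5)$ are deleted.
\end{claim}
\begin{proof}
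By reflection we may take $a=b=2$. Match $(0,1)$ with $(1,1)$, and match $(5,3)$ with $(4,3)$. What remains of the outer cycle consists of paths with $2$, $4$, $4$ and $4$ vertices. The central $4\times4$ block has a Hamiltonian cycle. The vertices $(1,1)$ and $(4,3)$ have opposite colors, so deleting them splits this cycle into paths with even numbers of vertices. Each of these paths has a perfect matching.
\end{proof}

\end{document}
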